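\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\journal{\empty}

\begin{document}
\begin{frontmatter}
\title{A short existence proof for acid-mediated invasion fronts with degenerate tumor diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Griette, Li and Wang recently proved that the Gatenby--Gawlinski model with a decreasing, degenerate tumor diffusivity $D(U)$ has a monotone traveling front from $(0,1,1)$ to $(1,0,0)$ for every speed $\theta\ge2\sqrt{rD(0)}$. We give a short, self-contained proof of this theorem, including the critical speed. Taking the ratio of the tumor flux to $V(1-V)$ as an additional unknown, we obtain the front as a fixed point of a map given by explicit integrals. One two-sided bound on these integrals yields invariance, compactness, monotonicity and the end states. No desingularizing change of variable, auxiliary parabolic problem, super- or sub-solution, or regularity theory is needed. The exponential estimates at both ends are recovered as well.
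\end{abstract}
\end{frontmatter}

\section{Introduction}

The acid-mediated invasion hypothesis, put in mathematical form by Gatenby and Gawlinski \cite{GG} in 1996, holds that a tumor advances by releasing acid that kills the surrounding tissue. Their model is the case $D(u)=D_0(1-u)$ of the system
\begin{equation}\label{eq:model}
\begin{cases}
u_t=u(1-u)-d_1uw,\\[0.1cm]
v_t=(D(u)v_x)_x+rv(1-v),\\[0.1cm]
w_t=w_{xx}+c(v-w).
\end{cases}
\end{equation}
Here $u$, $v$ and $w$ are the densities of healthy cells, tumor cells and acid. The positive constants $d_1$, $r$ and $c$ measure the toxicity of the acid, the growth of the tumor and the turnover of the acid. Variants include the model of McGillen et al.\ \cite{MGMM}, which adds competition and acid-induced tumor death, and the reduced model in which the third equation is replaced by $w=v$.

Traveling waves of the original model were studied through matched asymptotics by Fasano, Herrero and Rodrigo \cite{FHR}, and through geometric singular perturbation theory, for small $D_0$, by Davis et al.\ \cite{DHMR}. For the reduced model, Gallay and Mascia \cite{GM} obtained fronts of every positive speed by desingularization and shooting. Chen and Qi treated \eqref{eq:model} with $D(u)=1-u$, $c=r=1$ and $0<d_1<1$, for speeds above $2\sqrt{d_1}$, by solving the three equations in turn and finding a fixed point of the composite map. (For their work we rely on the account in \cite[Section 1]{CGLW}.)

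The closest work is that of Cao, Griette, Li and Wang \cite{CGLW}. They consider the malignant regime $d_1>1$ under the hypothesis
\begin{enumerate}
\item[($H_1$)] $D\in C^1([0,1])$, $D'<0$ on $[0,1]$, $D>0$ on $[0,1)$, and $D(1)=0$,
\end{enumerate}
and construct a front for each speed $\theta\ge2\sqrt{rD(0)}$. The difficult step is to solve the degenerate tumor equation for a given healthy-tissue profile. They change the independent variable, build super- and sub-solutions from entire solutions of two Riccati equations, and take the long-time limit of a parabolic problem. Parabolic Schauder estimates, a matching of the tails of the barriers and a uniqueness argument are then used to define the fixed point map and to prove its continuity.

The purpose of this paper is to remove that step. For a tumor profile $V$ and a healthy-tissue profile $U$, put
\begin{equation*}
P=-\frac{D(U)V'}{V(1-V)}.
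\end{equation*}
The tumor equation becomes
\begin{equation*}
V'=-\frac{P}{D(U)}\,V(1-V),\qquad P'=r-bP,\qquad b=\frac{\theta-(1-2V)P}{D(U)}.
\end{equation*}
Once $b$ and $U$ are frozen, both equations are solved by quadrature. We therefore iterate on the pair $(V,P)$, and never solve a nonlinear boundary value problem. The proof rests on the estimate
\begin{equation*}
\frac{2r}{3\theta}\,D(U)\le P\le\frac{2rD(0)}{\theta}\le\frac\theta2 ,
\end{equation*}
whose last inequality is exactly the condition on the speed. The degeneracy does no harm: a small value of $D(U)$ only increases the damping $b$, and $D(U)$ cancels in the lower bound for $P/D(U)$.

Several ingredients are borrowed. The formulas for the acid and healthy-tissue profiles appear in \cite{FHR} for a logistic tumor profile (see also \cite[Theorem 1.1]{DHMR}) and in \cite{CGLW} in general. Composing them with a map for the tumor and applying Schauder's theorem is the scheme of Chen and Qi and of \cite{CGLW}. Comparing the slope of a front with a multiple of $V(1-V)$ is a classical phase-plane device for scalar equations \cite{HR}. Finally, up to the change of variable, the two Riccati equations in \cite{CGLW} are the cases $V=0$ and $V=1$ of the equation for $P$. Our contribution is to keep the exact equation and make $P$ an unknown of the fixed point problem. No result of these papers is used in the proofs.

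Section~\ref{sec:prelim} introduces the convex set on which we work and states the results. Section~\ref{sec:map} defines the map. In Section~\ref{sec:existence} we find a fixed point, prove the two theorems and derive the decay estimates.

\section{Preliminaries and main results}\label{sec:prelim}

We look for waves in which the tumor-dominant equilibrium $(0,1,1)$ of \eqref{eq:model} invades the healthy equilibrium $(1,0,0)$.

\begin{definition}
A traveling wave solution of \eqref{eq:model} with speed $\theta$ is a nonnegative solution $(u,v,w)(x,t)=(U,V,W)(z)$, $z=x-\theta t$, with $U\in C^1(\R)$ and $V,W\in C^2(\R)$, such that
\begin{equation}\label{eq:tw}
\begin{cases}
\theta U'+U(1-U-d_1W)=0,\\[0.1cm]
(D(U)V')'+\theta V'+rV(1-V)=0,\\[0.1cm]
W''+\theta W'+c(V-W)=0,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:bc}
(U,V,W)(-\infty)=(0,1,1),\qquad (U,V,W)(+\infty)=(1,0,0).
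\end{equation}
\end{definition}

Given $\theta>0$, let $\lambda^-<0<\lambda^+$ be the roots of $\lambda^2+\theta\lambda-c=0$, and set
\begin{equation*}
\kappa:=\frac{2r}{3\theta},\qquad
\underline V(z):=\max\{0,1-e^{\kappa z}\},\qquad
\overline V(z):=\min\{1,e^{-\kappa z}\}.
\end{equation*}
Define
\begin{align*}
\mathcal M&:=\{v\in C(\R):\ v\text{ is nonincreasing and }\underline V\le v\le\overline V\},\\
\mathcal K&:=\{(v,p)\in\mathcal M\times C(\R):\ 0\le p\le\theta/2\}.
\end{align*}
The set $\mathcal M$ contains $\underline V$ and $\overline V$, and each $v\in\mathcal M$ satisfies $0\le v\le1$, $v(-\infty)=1$ and $v(+\infty)=0$. With the topology of locally uniform convergence, $C(\R)^2$ is a Fr\'echet space, and $\mathcal K$ is a nonempty closed convex subset of it. We shall use the Schauder--Tychonoff theorem \cite{GD}: \emph{a continuous map of a nonempty closed convex subset of a Fr\'echet space into itself has a fixed point if its image is relatively compact.}

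The following statements are Theorems 2.2 and 2.3 of \cite{CGLW}.

\begin{theorem}\label{thm:main}
Let $d_1>1$ and let $D$ satisfy $(H_1)$. Then \eqref{eq:model} has a traveling wave solution with speed $\theta$ for every $\theta\ge2\sqrt{rD(0)}$.
\end{theorem}

\begin{theorem}\label{thm:monotone}
The wave in Theorem~\ref{thm:main} can be chosen so that, on all of $\R$,
\begin{equation*}
0<U,V,W<1,\qquad U'>0,\qquad V'<0,\qquad W'<0.
\end{equation*}
\end{theorem}

The decay estimates of \cite{CGLW} are recovered in Proposition~\ref{prop:tails}. From now on the hypotheses of Theorem~\ref{thm:main} are in force and $\theta\ge2\sqrt{rD(0)}$ is fixed.

\section{Construction of the map}\label{sec:map}

We begin with the acid. For $v\in\mathcal M$, let
\begin{equation*}
W_v(z):=\int_\R G(y)v(z-y)\,dy,\qquad
G(y):=\frac{c}{\lambda^+-\lambda^-}
\begin{cases}
e^{\lambda^-y},&y\ge0,\\
e^{\lambda^+y},&y<0.
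\end{cases}
\end{equation*}

\begin{lemma}\label{lem:W}
For $v\in\mathcal M$, the function $W_v$ is a $C^2$ solution of $W_v''+\theta W_v'+c(v-W_v)=0$, and
\begin{equation*}
0<W_v<1,\qquad W_v'<0,\qquad W_v(-\infty)=1,\qquad W_v(+\infty)=0.
\end{equation*}
\end{lemma}

\begin{proof}
The kernel $G$ is continuous and $G'$ jumps by $-c$ at the origin, so $G''+\theta G'-cG=-c\delta_0$. As $v$ is bounded and continuous, this gives the equation and the regularity. Since $G>0$ and $\int G=1$, the bounds are immediate and the limits follow by dominated convergence. Finally, $\int G'=0$ gives
\begin{equation}\label{eq:Wprime}
W_v'(z)=\int_\R G'(y)\bigl(v(z-y)-v(z)\bigr)\,dy.
\end{equation}
This is negative, because $G'(y)$ has the sign of $-y$ and $v$ is nonincreasing and nonconstant.
\end{proof}

The healthy-tissue equation is of Bernoulli type. For $v\in\mathcal M$, define $U_v$ by
\begin{equation}\label{eq:U}
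\frac1{U_v(z)}:=\frac1\theta\int_0^\infty\exp\left(\frac1\theta\int_0^t\bigl(d_1W_v(z+s)-1\bigr)\,ds\right)dt.
\end{equation}
The integral converges because $W_v(+\infty)=0$. We write $a_v:=D(U_v)$ and $\underline a:=a_{\underline V}$; the next lemma shows that these are well defined.

\begin{lemma}\label{lem:U}
For $v\in\mathcal M$, the function $U_v$ is a $C^1$ solution of $\theta U_v'+U_v(1-U_v-d_1W_v)=0$, and
\begin{equation}\label{eq:Ubounds}
\max\{0,1-d_1W_v\}<U_v<1,\qquad U_v'>0,\qquad U_v(-\infty)=0,\qquad U_v(+\infty)=1.
\end{equation}
The function $a_v$ is continuous and nonincreasing, with
\begin{equation}\label{eq:abounds}
0<\underline a(z)\le a_v(z)\le D(0),\qquad z\in\R.
\end{equation}
If $v_n\to v$ pointwise in $\mathcal M$, then $a_{v_n}\to a_v$ pointwise.
\end{lemma}

\begin{proof}
With $E(z):=\exp\bigl(\frac1\theta\int_0^z(d_1W_v-1)\bigr)$, formula \eqref{eq:U} reads $U_v(z)=\theta E(z)/\int_z^\infty E$. Logarithmic differentiation gives
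\begin{equation}\label{eq:Ulog}
\theta U_v'/U_v=U_v-(1-d_1W_v),
\end{equation}
which is the required equation. For $s>0$ we have $0<W_v(z+s)<W_v(z)$. Inserting the left inequality in \eqref{eq:U} gives $U_v(z)<1$. Inserting the right one gives $U_v(z)>1-d_1W_v(z)$ whenever the last quantity is positive. This proves the bounds in \eqref{eq:Ubounds}, hence $U_v(+\infty)=1$, and $U_v'>0$ by \eqref{eq:Ulog}. By monotone convergence,
\begin{equation}\label{eq:Uleft}
\lim_{z\to-\infty}\frac1{U_v(z)}=\frac1\theta\int_0^\infty e^{(d_1-1)t/\theta}\,dt=+\infty.
\end{equation}

The integrand in \eqref{eq:U} increases with $v$. Thus $U_v\le U_{\underline V}<1$, and the stated properties of $a_v$ follow from $(H_1)$. If $v_n\to v$ pointwise, then $W_{v_n}\to W_v$ pointwise, and the integrands in \eqref{eq:U} are dominated by the one for $\overline V$. Dominated convergence gives $U_{v_n}\to U_v$, and so $a_{v_n}\to a_v$, pointwise.
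\end{proof}

We turn to the tumor. For $(v,p)\in\mathcal K$, set
\begin{equation*}
b:=\frac{\theta-(1-2v)p}{a_v},
\end{equation*}
and define $F(v,p):=(V,P)$ by
\begin{equation}\label{eq:F}
P(z):=r\int_{-\infty}^z\exp\left(-\int_s^zb(\tau)\,d\tau\right)ds,\qquad
V(z):=\left(1+\exp\int_0^z\frac{P(s)}{a_v(s)}\,ds\right)^{-1}.
\end{equation}

\begin{lemma}\label{lem:key}
For $(v,p)\in\mathcal K$, the functions $P$ and $V$ are well defined, belong to $C^1(\R)$, and satisfy
\begin{equation}\label{eq:first-order}
P'=r-bP,\qquad a_vV'=-PV(1-V).
\end{equation}
Moreover,
\begin{equation}\label{eq:key}
\kappa\,a_v\le P\le\frac\theta2\qquad\text{on }\R.
\end{equation}
\end{lemma}

\begin{proof}
We have $|(1-2v)p|\le\theta/2$, and $a_v(z)\le a_v(\tau)\le D(0)$ for $\tau\le z$. Therefore
\begin{equation}\label{eq:b}
\frac{\theta}{2D(0)}\le b(\tau)\le\frac{3\theta}{2a_v(z)},\qquad\tau\le z.
\end{equation}
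Hence the integral defining $P(z)$ converges, and
\begin{equation*}
\frac{2r\,a_v(z)}{3\theta}\le P(z)\le\frac{2rD(0)}{\theta}\le\frac\theta2,
\end{equation*}
where the last step uses $\theta^2\ge4rD(0)$. Since $b$ is continuous, \eqref{eq:first-order} follows by differentiating \eqref{eq:F}.
\end{proof}

\section{Existence of traveling wave solutions}\label{sec:existence}

\begin{lemma}\label{lem:invariant}
The map $F$ sends $\mathcal K$ into itself. If $(V,P)\in F(\mathcal K)$, then $0<V<1$ and $V'<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:key}, $0<P\le\theta/2$, and $\phi(z):=\int_0^zP/a_v$ satisfies $\phi'\ge\kappa$ and $\phi(0)=0$. Thus $V=(1+e^\phi)^{-1}$ lies in $(0,1)$ and $V'<0$. Moreover, $V\le e^{-\phi}\le e^{-\kappa z}$ for $z\ge0$, and $1-V\le e^{\phi}\le e^{\kappa z}$ for $z\le0$. So $V\in\mathcal M$.
\end{proof}

\begin{lemma}\label{lem:fixed}
The map $F$ is continuous and $F(\mathcal K)$ is relatively compact. Consequently, $F$ has a fixed point in $\mathcal K$.
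\end{lemma}

\begin{proof}
By \eqref{eq:abounds} and \eqref{eq:first-order}--\eqref{eq:b}, every $(V,P)\in F(\mathcal K)$ satisfies
\begin{equation*}
|V'|\le\frac{\theta}{8\underline a},\qquad |P'|\le r+\frac{3\theta^2}{4\underline a}.
\end{equation*}
The function $\underline a$ is continuous, positive and independent of $(v,p)$. So the bounded family $F(\mathcal K)$ is equicontinuous on compact intervals, and it is relatively compact by the Arzel\`a--Ascoli theorem.

Let $(v_n,p_n)\to(v,p)$ in $\mathcal K$, and let $b_n,P_n,V_n$ be the associated functions. By Lemma~\ref{lem:U}, $a_{v_n}\to a_v$ and $b_n\to b$ pointwise. The three integrands in \eqref{eq:F} obey the bounds
\begin{equation*}
0<b_n\le\frac{3\theta}{2\underline a},\qquad
\exp\left(-\int_s^zb_n\right)\le e^{-\theta(z-s)/(2D(0))}\quad(s\le z),\qquad
0<\frac{P_n}{a_{v_n}}\le\frac{\theta}{2\underline a}.
\end{equation*}
Dominated convergence gives first $P_n\to P$ and then $V_n\to V$ pointwise. By equicontinuity the convergence is locally uniform. Thus $F$ is continuous, and the Schauder--Tychonoff theorem applies.
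\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:monotone}]
Let $(V,P)\in\mathcal K$ be a fixed point of $F$, and put $W:=W_V$, $U:=U_V$ and $a:=D(U)$. Lemmas~\ref{lem:W} and~\ref{lem:U} give the first and third equations of \eqref{eq:tw}. At the fixed point, \eqref{eq:first-order} becomes
\begin{equation*}
aV'=-PV(1-V),\qquad r-P'=\bigl(\theta-(1-2V)P\bigr)\frac Pa.
\end{equation*}
Since $a$ is positive and $C^1$, the first identity shows that $V\in C^2(\R)$. Differentiating it, we find
\begin{align*}
(aV')'+\theta V'+rV(1-V)
&=(r-P')V(1-V)+\bigl(\theta-(1-2V)P\bigr)V'\\
&=V(1-V)\left[r-P'-\bigl(\theta-(1-2V)P\bigr)\frac Pa\right]=0.
\end{align*}
This is the second equation of \eqref{eq:tw}. The limits \eqref{eq:bc}, the strict bounds and the signs of the derivatives follow from $V\in\mathcal M$ and Lemmas~\ref{lem:W}, \ref{lem:U} and~\ref{lem:invariant}.
\end{proof}

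The proof of the two theorems is complete. We add the estimates of \cite[Proposition 4.3]{CGLW} for the wave just constructed. Let $\nu_*$ be the positive root of $\nu(\theta+\nu)=rD(0)$, and let $\eta(z):=\int_z^0ds/D(U(s))$.

\begin{proposition}[Asymptotic behavior]\label{prop:tails}
Suppose that
\begin{gather*}
0<\rho<\nu_*,\qquad 0<\sigma_U<(d_1-1)/\theta,\\
0<\sigma_+<\min\{r/\theta,-\lambda^-\},\qquad
0<\sigma_-<\min\{\nu_*/D(0),\lambda^+\}.
\end{gather*}
Then there is a constant $C>0$ such that, for $z\ge0$,
\begin{equation*}
V(z)\le Ce^{-rz/\theta},\qquad V(z)+W(z)+1-U(z)\le Ce^{-\sigma_+z},
\end{equation*}
and, for $z\le0$,
\begin{equation*}
1-V(z)\le Ce^{-\rho\eta(z)},\qquad 2-V(z)-W(z)\le Ce^{\sigma_-z},\qquad U(z)\le Ce^{\sigma_Uz}.
\end{equation*}
Moreover, $U'$ and $W'$ tend to $0$ at $\pm\infty$, and so does $V'$ if it is uniformly continuous.
\end{proposition}

\begin{proof}
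The function $Q:=\theta V+aV'=V\bigl(\theta-P(1-V)\bigr)$ lies between $\theta V/2$ and $\theta V$. By \eqref{eq:tw},
\begin{equation*}
Q'=-rV(1-V)\le-\frac r\theta(1-V)Q.
\end{equation*}
Since $\int_0^\infty V\le1/\kappa$, integration gives $V\le Ce^{-rz/\theta}$ for $z\ge0$. Hence $V\le Ce^{-\sigma_+z}$ on $\R$. The same bound holds for $W=G*V$, because $\int G(y)e^{\sigma_+y}\,dy<\infty$, and for $1-U$, which is less than $d_1W$ by \eqref{eq:Ubounds}.

Let $\ell\le L$ be the lower and upper limits of $P$ at $-\infty$. The lower and upper limits of $b$ there are $(\theta+\ell)/D(0)$ and $(\theta+L)/D(0)$. The formula \eqref{eq:F} for $P(z)$ involves $b$ only on $(-\infty,z]$, so
\begin{equation*}
L(\theta+\ell)\le rD(0)\le\ell(\theta+L).
\end{equation*}
This forces $\ell=L=\nu_*$. Thus $P\ge\rho$ near $-\infty$, and
\begin{equation*}
1-V(z)\le\exp\left(-\int_z^0\frac Pa\right)\le Ce^{-\rho\eta(z)},\qquad z\le0.
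\end{equation*}
Taking $\rho=\sigma_-D(0)$ and using $\eta(z)\ge-z/D(0)$ for $z\le0$, we get $1-V\le Ce^{\sigma_-z}$ on $\R$. The same bound holds for $1-W=G*(1-V)$, because $\int G(y)e^{-\sigma_-y}\,dy<\infty$. By \eqref{eq:Ulog}, $U'/U\to(d_1-1)/\theta$ at $-\infty$, which gives the bound on $U$.

Finally, $U'(\pm\infty)=0$ by \eqref{eq:tw} and \eqref{eq:bc}, and $W'(\pm\infty)=0$ by dominated convergence in \eqref{eq:Wprime}. The function $V'$ is integrable, so it tends to $0$ at $\pm\infty$ if it is uniformly continuous.
\end{proof}

We close by noting that the proof of Theorems~\ref{thm:main} and~\ref{thm:monotone} uses $d_1>1$ only in \eqref{eq:Uleft}. For $0<d_1\le1$ that computation gives $U_v(-\infty)=1-d_1$, so $D(0)$ can be replaced by $D(1-d_1)$ in \eqref{eq:abounds} and in all later steps of the proof. This yields a strictly monotone front from $(1-d_1,1,1)$ to $(1,0,0)$ for every $\theta\ge2\sqrt{rD(1-d_1)}$. For $D(u)=1-u$ and $r=1$, this is the range of Chen and Qi together with its endpoint. We make no claim about uniqueness or about the minimal speed.

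\end{document}
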